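\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\C}{\mathfrak C}
\newcommand{\unit}{\mathbf 1}
\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma\left(#1\right).\,}
\newcommand{\jdeq}{\equiv}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\isequiv}{\mathsf{isequiv}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\apex}{\mathsf{apex}}
\newcommand{\Nat}{\mathsf{Nat}}
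\newcommand{\TA}{\mathcal T\mkern-4mu A}
\newcommand{\omop}{\omega^{\mathrm{op}}}
\newcommand{\toomega}{\xrightarrow{\omega}}
\newcommand{\ton}[1]{\xrightarrow{[#1]}}

\title[A Short Proof of the General Universal Property]{A Short Proof of the General Universal Property of the Propositional Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus proved that functions $\tr A \to B$ correspond to coherently constant functions $A \toomega B$, for arbitrary types $A$ and $B$ in a type-theoretic fibration category with function extensionality, propositional truncations and Reedy $\omop$-limits. We give a short proof under the same assumptions. It rests on one lemma: the type of natural transformations into a Reedy fibrant diagram is invariant under levelwise equivalences of the domain. A first application of this lemma yields a single path that contracts the whole tower of coherence data, given a point of $A$. A second application lets us dispense with the point. The proof needs no horn fillers and no auxiliary index category.
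\end{abstract}

\maketitle

\section{Introduction}

The propositional truncation $\tr A$ of homotopy type theory is characterised by its maps into propositions \cite[Chapter 3.7]{hott}. To describe its maps into an arbitrary type $B$, more data is needed. One starts with a function $f : A \to B$, adds paths between any two of its values, then fillers for the triangles formed by these paths, and so on in all dimensions. Kraus \cite{kraus} collected this data in a type $A \toomega B$ of \emph{coherently constant} functions. Working in a type-theoretic fibration category \cite{shulman} with limits of towers of fibrations, he proved
\begin{equation}\label{eq:goal}
 (\tr A \to B) \;\simeq\; (A \toomega B).
\end{equation}

Most of the work in his proof goes into showing that the canonical function $s : B \to (A \toomega B)$ is an equivalence when $A$ has a point. For this, Kraus develops a calculus of subdiagrams and proves that horns have contractible types of fillers. He then enlarges the semi-simplex category, transfers horn filling to a diagram of natural transformations over the larger category, and pairs up the objects of that category in two different ways \cite[Sections 4, 6, 8 and 9]{kraus}. This argument, which also appears in \cite{thesis}, is the only proof of \eqref{eq:goal} at this generality that we know of. The constructions of van Doorn \cite{vandoorn} and Rijke \cite{rijke} also describe maps $\tr A \to B$, but by different data, and they need higher inductive types. The corresponding result for $\infty$-topoi \cite[Proposition 6.2.3.4]{htt} concerns colimits, which a type-theoretic fibration category need not have.

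We keep Kraus's definitions and his idea of treating a pointed $A$ first. We replace the four steps above by the following observation. View an $(n+1)$-simplex in $B$ as a cone. It determines two $n$-simplices, namely its base and the constant simplex at its apex. The two operations agree on constant cones, and the inclusion of constant cones is an equivalence. Hence the operations are equal, \emph{as elements of a type of natural transformations}. Now let $t$ be a coherently constant function and let $a : A$. The simplex $t(a,x_0,\ldots,x_n)$ is a cone with base $t(x_0,\ldots,x_n)$ and apex $t(a)$. So $t$ is equal to the constant function at $t(a)$, with all its coherence data.

The ingredients are classical. The diagram of cones is Illusie's d\'ecalage \cite{illusie}, and inserting the point $a$ is the extra degeneracy of a split \v Cech nerve (compare \cite[Lemma 6.1.3.16]{htt}). The comparison of base and apex is the zigzag used to show that the semi-simplex category is weakly contractible (compare \cite[Tag 04RE]{kerodon}). The invariance lemma is a standard piece of Reedy theory, for which see \cite[Section 11]{shulman} and \cite[Section 4]{2ltt} in the type-theoretic setting; we prove the case we need. Our contribution is to notice that this lemma, applied to a domain that is \emph{not} Reedy fibrant, takes care of all the coherences in \eqref{eq:goal}.

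\medskip
\noindent\textbf{Contents.}
Section~\ref{sec:special} illustrates the idea for groupoids. Sections~\ref{sec:setting} and~\ref{sec:equality} recall the setting and the diagrams involved. In Section~\ref{sec:nat} we define $A \toomega B$ and prove the invariance lemma. We compare base and apex in Section~\ref{sec:shift} and deduce the theorem in Section~\ref{sec:main}. Section~\ref{sec:finite} is a supplement on truncated codomains, and Section~\ref{sec:conclusion} records what the proof uses.

\medskip
\noindent\textbf{Notation.}
We follow \cite{kraus}, whose results we cite by their numbers in the arXiv version. Thus $x = y$ is the identity type, while $\jdeq$ is judgmental equality or strict equality of morphisms. \emph{Equivalence} means homotopy equivalence. Functors, natural transformations and limits are always strict. Indices such as $n$ and $k$ are external numbers.

\section{A First Special Case}\label{sec:special}

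This section is only motivation. Let $B$ be a $1$-type. A coherently constant function is then a triple
\[
 f : A \to B, \qquad
 c : \prd{x,y} f(x) = f(y), \qquad
 d : \prd{x,y,z} c(x,y) \cdot c(y,z) = c(x,z).
\]
Given $a : A$, we want a path to $(f,c,d)$ from the triple that consists of $\lambda x. f(a)$ and reflexivity proofs. For the first component we can use the homotopy $c(a,-)$. For the second we need
\[
 \prd{x,y} c(a,x) \cdot c(x,y) = c(a,y),
\]
which is the type of $d(a,-,-)$. The third component lives in a proposition, so we are done. Direct arguments of this kind are used for sets and groupoids in the Cubical Agda library \cite{cubical}.

In each case, the path at one level is the data at the next level with $a$ as its first argument. To continue by hand, we would have to compute the identity types of ever longer $\Sigma$-types, and then of their limit. We will avoid this by obtaining the entire path as the image of one fixed path under a function.

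\section{Fibration Categories and Reedy Limits}\label{sec:setting}

A \emph{type-theoretic fibration category} \cite[Definition 2.1]{shulman} is a category with a class of \emph{fibrations} $Y \fib X$ that models dependent type theory with $\unit$, $\Sigma$, $\Pi$ and identity types. Fibrations are type families, pullback is substitution, and $\Pi$ is right adjoint to pullback. Every map to $\unit$ is a fibration, so every object is a \emph{type}. As in \cite{kraus}, we use the internal language \cite[Sections 4 and 5]{shulman}.

\begin{convention}
Throughout, $\C$ is a type-theoretic fibration category with function extensionality and propositional truncations. Except in Section~\ref{sec:finite}, it also has Reedy $\omop$-limits \cite[Definition 11.4]{shulman}. We use only the following part of that definition.
\begin{itemize}
\item[(L)] Every tower of fibrations $\cdots \fib Z_1 \fib Z_0$ has a limit. A natural transformation between two such towers whose components are equivalences induces an equivalence of the limits.
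\end{itemize}
\end{convention}

We need some elementary facts \cite[Chapters 2 and 4]{hott}. Equivalences satisfy 2-out-of-3, and $\isequiv(u)$ is a proposition. If $u$ is an equivalence, then $u(x) = u(y)$ implies $x = y$. Moreover:
\begin{itemize}
\item[($\Sigma$)] An equivalence $u : X \to Y$ and a family of equivalences $P(x) \to Q(u(x))$ induce an equivalence $\sm{x:X}P(x) \to \sm{y:Y}Q(y)$.
\item[($\Pi$)] On dependent function types, precomposition with an equivalence is an equivalence, and so is postcomposition with a family of equivalences.
\end{itemize}

Let $\Delta_+$ be the category of the ordinals $[n] = \{0,\ldots,n\}$, $n \geq 0$, and strictly increasing maps. A \emph{diagram} is a functor $X : \Delta_+^{\mathrm{op}} \to \C$, with values written $X_n$. We regard a type as a constant diagram and form products levelwise.

The \emph{matching object} $M_n$ of $X$ is the type of boundaries of $n$-simplices. It is the limit whose generalised elements are families $m_f : X_k$, indexed by the maps $f : [k] \to [n]$ with $k < n$, such that $X(g)(m_f) \jdeq m_{f \circ g}$. In particular $M_0$ is $\unit$. The diagram is \emph{Reedy fibrant} if each boundary map $X_n \to M_n$ is a fibration. If this holds below level $n$, then $M_n$ exists, because $\C$ has finite Reedy limits \cite[Lemma 11.8]{shulman}.

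\section{The Equality Semi-Simplicial Type}\label{sec:equality}

Fix types $A$ and $B$. We recall two diagrams from \cite[Sections 5 and 7]{kraus}.

The \emph{trivial diagram} has $\TA_n \defeq A^{n+1}$. A map $f : [k] \to [n]$ sends a tuple $x \jdeq (x_0,\ldots,x_n)$ to $x \circ f \defeq (x_{f(0)},\ldots,x_{f(k)})$.

The \emph{equality semi-simplicial type} $\mathcal EB$, which we abbreviate to $E$, is defined together with a natural transformation $\eta : B \to E$. Suppose that both are given below level $n$. From now on, $M_n$ denotes the matching object of $E$. Define $\tilde\eta_n : B \to M_n$ by $\tilde\eta_n(b)_f \defeq \eta_k(b)$ for $f : [k] \to [n]$, and put
\begin{align*}
 F_n(m) &\defeq \sm{b:B} \tilde\eta_n(b) = m, &
 E_n &\defeq \sm{m : M_n} F_n(m), \\
 E(f)(m,w) &\defeq m_f \quad (k<n), &
 \eta_n(b) &\defeq (\tilde\eta_n(b), b, \refl).
\end{align*}
We think of $\eta_n(b)$ as the constant $n$-simplex at $b$. Three properties are immediate:
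\begin{itemize}
\item[(E1)] $E$ is Reedy fibrant, and the fibres of $E_n \fib M_n$ are the types $F_n(m)$.
\item[(E2)] Each $\eta_n$ is an equivalence, since $\sm{m:M_n}\tilde\eta_n(b) = m$ is contractible.
\item[(E3)] The projection $r : E_0 \to B$, $r(m,b,p) \defeq b$, satisfies $r \circ \eta_0 \jdeq \mathsf{id}_B$.
\end{itemize}

\section{Types of Natural Transformations}\label{sec:nat}

Let $X$ be any diagram, not necessarily Reedy fibrant. The following construction is \cite[Definition 7.1]{kraus}.

\begin{definition}\label{def:nat}
We define types $\Nat_n(X,E)$, together with \emph{components} $t_k(x) : E_k$ for $t : \Nat_n(X,E)$, $k \leq n$ and $x : X_k$, natural in $[k]$. Let $\Nat_{-1}(X,E) \defeq \unit$. For $t : \Nat_{n-1}(X,E)$ and $x : X_n$, define the boundary $\partial(t,x) : M_n$ by $\partial(t,x)_f \defeq t_k(X(f)(x))$. Then put
\begin{equation}\label{eq:nat}
 \Nat_n(X,E) \defeq \sm{t : \Nat_{n-1}(X,E)} \prd{x : X_n} F_n(\partial(t,x)).
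\end{equation}
A pair $(t,g)$ has the components of $t$ below level $n$, and $(t,g)_n(x) \defeq (\partial(t,x), g(x))$. The first projections form a tower of fibrations, and $\Nat(X,E)$ is its limit.
\end{definition}

\begin{lemma}\label{lem:represents}
For every type $\Gamma$, taking components is a bijection, natural in $\Gamma$, from morphisms $\Gamma \to \Nat(X,E)$ to natural transformations $\Gamma \times X \to E$. The same holds for $\Nat_n(X,E)$ and transformations defined on the levels $\leq n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n \jdeq -1$ being trivial. Let $t : \Gamma \to \Nat_{n-1}(X,E)$ correspond to a transformation on the levels below $n$. A morphism $\Gamma \times X_n \to E_n$ extends it naturally if and only if it lies over $\partial \circ (t \times \mathsf{id}) : \Gamma \times X_n \to M_n$. By the universal property of $\Pi$, such morphisms correspond to lifts of $t$ to the type \eqref{eq:nat}. The claim for $\Nat(X,E)$ follows by the universal property of the limit.
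\end{proof}

We can therefore define a morphism into $\Nat(X,E)$ by giving natural components, and two morphisms with the same components are strictly equal. In particular, a natural transformation $X \to E$ is a closed term of $\Nat(X,E)$. A natural transformation $u : X \to Y$ induces a function
\[
 u^* : \Nat(Y,E) \to \Nat(X,E), \qquad (u^*t)_k(x) \defeq t_k(u_k(x)),
\]
and likewise for each $\Nat_n$.

\begin{definition}[{\cite[Definitions 7.2--7.4]{kraus}}]\label{def:s}
The type of \emph{coherently constant functions} and its finite stages are
\[
 (A \toomega B) \defeq \Nat(\TA,E), \qquad (A \ton n B) \defeq \Nat_n(\TA,E).
\]
The \emph{canonical function} $s : B \to (A \toomega B)$ has components $s(b)_n(x) \defeq \eta_n(b)$.
\end{definition}

\begin{lemma}[Invariance]\label{lem:invariance}
If $u : X \to Y$ is levelwise an equivalence, then $u^*$ is an equivalence, on $\Nat$ and on each $\Nat_n$.
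\end{lemma}

\begin{proof}
Again we use induction on $n$, with a trivial case $n \jdeq -1$. Naturality of $u$ gives $\partial(u^*t,x) \jdeq \partial(t,u_n(x))$. In terms of \eqref{eq:nat}, the function at stage $n$ is thus
\[
 (t,g) \mapsto (u^*t,\; g \circ u_n).
\]
It is an equivalence on the first component by the induction hypothesis, and on each fibre by ($\Pi$). So it is an equivalence by ($\Sigma$). These functions commute with the projections, and (L) gives the claim for the limit.
\end{proof}

\section{Shifting Semi-Simplicial Types}\label{sec:shift}

For $f : [k] \to [n]$, define $f^+ : [k+1] \to [n+1]$ by $f^+(0) \defeq 0$ and $f^+(i+1) \defeq f(i)+1$. This is functorial, so we get a diagram $E^+$ with
\[
 E^+_n \defeq E_{n+1}, \qquad E^+(f) \defeq E(f^+).
\]
Let $\delta_n : [n] \to [n+1]$ be the map $i \mapsto i+1$, and let $\nu_n : [0] \to [n+1]$ be the map $0 \mapsto 0$. We have $f^+ \circ \delta_k \jdeq \delta_n \circ f$ and $f^+ \circ \nu_k \jdeq \nu_n$. Together with the naturality of $\eta$, these equations show that
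\[
 \base_n \defeq E(\delta_n), \qquad \apex_n \defeq \eta_n \circ r \circ E(\nu_n)
\]
define two natural transformations $E^+ \to E$.

\begin{lemma}\label{lem:path}
There is a path $\base = \apex$ in the type $\Nat(E^+,E)$.
\end{lemma}

\begin{proof}
The maps $u_n \defeq \eta_{n+1}$ form a natural transformation $u : B \to E^+$. By (E2) and Lemma~\ref{lem:invariance}, the function $u^* : \Nat(E^+,E) \to \Nat(B,E)$ is an equivalence. Naturality of $\eta$ and (E3) give
\[
 \base_n \circ \eta_{n+1} \;\jdeq\; \eta_n \;\jdeq\; \eta_n \circ r \circ \eta_0 \;\jdeq\; \apex_n \circ \eta_{n+1}.
\]
Thus $u^*(\base) \jdeq u^*(\apex)$, and hence $\base = \apex$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We abbreviate $A \toomega B$ to $N$.

\begin{mainlemma}\label{lem:main}
There is a function $A \to \isequiv(s)$. For $a : A$, an inverse of $s$ is $t \mapsto r(t_0(a))$.
\end{mainlemma}

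\begin{proof}
One composite is the identity, since $r(s(b)_0(a)) \jdeq r(\eta_0(b)) \jdeq b$. For the other, write $(a,x)$ for the tuple $(a,x_0,\ldots,x_n)$ and define
\begin{equation}\label{eq:phi}
 \Phi : \Nat(E^+,E) \times A \times N \to N, \qquad
 \Phi(\varphi,a,t)_n(x) \defeq \varphi_n\big(t_{n+1}(a,x)\big).
\end{equation}
These components are natural because $\varphi$ and $t$ are natural and $(a,x) \circ f^+ \jdeq (a, x \circ f)$. So $\Phi$ exists by Lemma~\ref{lem:represents}. Since $(a,x) \circ \delta_n \jdeq x$ and $(a,x) \circ \nu_n \jdeq a$, naturality of $t$ gives
\[
 \Phi(\base,a,t)_n(x) \jdeq t_n(x), \qquad
 \Phi(\apex,a,t)_n(x) \jdeq \eta_n\big(r(t_0(a))\big).
\]
By Lemma~\ref{lem:represents}, these are the two strict equalities in
\begin{equation}\label{eq:contraction}
 t \;\jdeq\; \Phi(\base,a,t) \;=\; \Phi(\apex,a,t) \;\jdeq\; s\big(r(t_0(a))\big).
\end{equation}
The path in the middle is obtained, in the context $a : A$, $t : N$, by applying the function $\Phi(-,a,t)$ to the path of Lemma~\ref{lem:path}.
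\end{proof}

\begin{theorem}[General universal property; {\cite[Theorem 9.5]{kraus}}]\label{thm:main}
Let $A$ and $B$ be any types in a type-theoretic fibration category with function extensionality, propositional truncations and Reedy $\omop$-limits. Then both functions in
\[
 (\tr A \to B) \xrightarrow{\;s \circ -\;} \big(\tr A \to (A \toomega B)\big) \xleftarrow{\;K\;} (A \toomega B)
\]
are equivalences, where $K(t) \defeq \lambda z.\,t$. Hence $g \mapsto K^{-1}(s \circ g)$ is an equivalence
\[
 (\tr A \to B) \;\to\; (A \toomega B).
\]
\end{theorem}

\begin{proof}
As $\isequiv(s)$ is a proposition, Main Lemma~\ref{lem:main} gives $\tr A \to \isequiv(s)$. So $s$, regarded as a family of functions indexed by $\tr A$, is a family of equivalences. By ($\Pi$), the function $s \circ -$ is an equivalence.

By currying and Lemma~\ref{lem:represents}, morphisms $\Gamma \to (\tr A \to N)$ correspond, naturally in $\Gamma$, to transformations $\Gamma \times \tr A \times \TA \to E$. This gives an isomorphism
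\[
 (\tr A \to N) \;\cong\; \Nat(\tr A \times \TA,\, E).
\]
It identifies $K$ with $\pi^*$, where $\pi : \tr A \times \TA \to \TA$ is the projection. The fibre of $\pi_n$ over $(x_0,\ldots,x_n)$ is the proposition $\tr A$, which is inhabited by $|x_0|$ and hence contractible. So $\pi$ is levelwise an equivalence, and $K$ is an equivalence by Lemma~\ref{lem:invariance}.
\end{proof}

\begin{remark}
Kraus's function is also $s \circ -$ followed by an equivalence $(\tr A \to N) \to N$, which he assembles level by level. We obtain this second equivalence by inverting $K$. The image of $g$ is then equal to $s(g(z))$ for every $z : \tr A$.
\end{remark}

\section{Finite Cases}\label{sec:finite}

The proof of the main theorem is complete. We add the version for truncated $B$, and no longer assume that $\C$ has Reedy $\omop$-limits. The extra input is that the tower stabilises. This is \cite[Lemma 10.2]{kraus}, and we follow the argument given there, with a shorter treatment of the one horn that it needs.

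\begin{lemma}\label{lem:truncated}
If $B$ is an $n$-type and $0 \leq j \leq n+2$, then each $F_j(m)$ is an $(n-j)$-type.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j \jdeq 0$ follows from (E2), so let $j \geq 1$.

For a downwards closed set $S$ of nonempty subsets of $[j]$, let $E[S]$ be the limit of $E$ over the faces in $S$. Adding one face of dimension $i$ amounts to pulling back $E_i \fib M_i$. So these limits exist and the restriction maps are fibrations. By the universal property, $E[S \cup S']$ is the pullback of $E[S]$ and $E[S']$ over $E[S \cap S']$.

Call $S$ a \emph{star} if it is nonempty and all its maximal faces contain $0$. We claim that the restriction $E[S] \fib E_0$ to the vertex $0$ is then an equivalence, and use induction on the size of $S$. If $S$ has just one maximal face, the claim follows from (E2) and 2-out-of-3. Otherwise $S$ is a union of two smaller stars $S'$ and $S''$, and $S' \cap S''$ is again a star. By induction and 2-out-of-3, the fibration $E[S'] \fib E[S' \cap S'']$ has contractible fibres. So does its pullback $E[S] \fib E[S'']$, and the claim follows.

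Let $\Lambda$ be the star of all proper faces of $[j]$ other than $\{1,\ldots,j\}$. By the claim, the composite $E_j \fib M_j \fib E[\Lambda]$ is an equivalence. The second map is a pullback of $E_{j-1} \fib M_{j-1}$, so each of its fibres $Y$ is an $(n-j+1)$-type. The type $\sm{y:Y}F_j(y)$ is a fibre of the composite, so it is contractible, say with centre $(y_0,w)$. Hence $F_j(y) \simeq (y_0 = y)$ by \cite[Theorem 5.8.2]{hott}, and this is an $(n-j)$-type.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 10.5]{kraus}}]
Let $\C$ be a type-theoretic fibration category with function extensionality and propositional truncations. For any type $A$ and any $n$-type $B$, the canonical function induces an equivalence
\[
 (\tr A \to B) \;\simeq\; (A \ton{n+1} B).
\]
\end{theorem}

\begin{proof}
For $n \jdeq -2$ both sides are contractible. Otherwise let $k \defeq n+1$, write $N_j$ for $A \ton j B$, and let $s_k : B \to N_k$ be the function with components $\eta_0,\ldots,\eta_k$. The proof of Lemma~\ref{lem:path} gives $\base = \apex$ in $\Nat_k(E^+,E)$. Formula \eqref{eq:phi} defines a function $\Nat_k(E^+,E) \times A \times N_{k+1} \to N_k$, and \eqref{eq:contraction} becomes
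\[
 \rho(t) = s_k\big(r(t_0(a))\big) \qquad (a : A,\ t : N_{k+1}),
\]
where $\rho : N_{k+1} \fib N_k$ is the projection. The types $F_{k+1}(m)$ are contractible by Lemma~\ref{lem:truncated}, so $\rho$ has a section. Substituting it gives $t = s_k(r(t_0(a)))$ for all $t : N_k$, and thus $A \to \isequiv(s_k)$. The proof of Theorem~\ref{thm:main} now applies with $\Nat_k$ in place of $\Nat$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} uses the diagram $E$ only through (E1)--(E3). It therefore applies unchanged to any other Reedy fibrant replacement of the constant diagram for which $\eta_0$ has a retraction, for instance one whose level $0$ is $B$ itself.

All infinite limits are taken in $\C$, and we never have to compare them with limits in a slice. Their homotopy invariance is used only in the last line of the proof of Lemma~\ref{lem:invariance}. Finally, the path of Lemma~\ref{lem:path} depends on $B$ alone. For every type $A$, every point of $A$ and every coherently constant function, the contraction \eqref{eq:contraction} is an image of this one path.

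\end{document}
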